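\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\Pg}{\ensuremath{\mathrm P_{\mathrm I}^{(g,1)}}}
\newcommand{\Ptwo}{\ensuremath{\mathrm P_{\mathrm I}^{2}}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Singularities of non-Painlev\'e isomonodromy equations]
{On the movable singularities of isomonodromy deformation equations
without the Painlev\'e property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubrovin and Kapaev found a fourth order ODE that governs isomonodromic
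deformations and yet has movable branch points. We include it, as the case
$g=2$, in a sequence of polynomial isomonodromy equations of order $2g$, and
prove for every $g\ge2$ that: 1)~each singularity reached along a path of
finite length is an algebraic branch point of order $2g-1$; 2)~every solution
has infinitely many branch points and infinitely many sheets; 3)~an open set
of solutions has non-algebraic singularities, reached along paths of infinite
length, over every point of the plane. For $g=2$ this settles the
Dubrovin--Kapaev conjecture on the movable singularities of their equation. It
also shows, contrary to another of their conjectures, that every solution of
\Ptwo\ has infinitely many triple pole collisions in complex time.
\end{abstract}
\maketitle

\section{Introduction}

An equation of isomonodromic deformations need not have the Painlev\'e
property. The first example, due to Dubrovin and Kapaev \cite{DK}, is
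\begin{equation}\label{DKeq}
a''''+120(a')^3a''-120ta'a''-\tfrac{200}{3}(a')^2-\tfrac{40}{3}aa''
+\tfrac{200}{9}t=0 .
\end{equation}
It preserves the Stokes multipliers of a $2\times2$ linear system with
polynomial coefficients, and it has a four-parameter family of solutions
\begin{equation}\label{DKser}
a(t)=a_0-(t-b)^{1/3}+O\bigl((t-b)^{5/3}\bigr).
\end{equation}
Equation \eqref{DKeq} had been obtained earlier by Shimomura \cite{Sh01}. It
describes the motion of the poles $x=a(t)$ of the common solutions of the
equation \Ptwo\ and the KdV equation,
\begin{equation}\label{P12}
u_{xxxx}+10u_x^2+20uu_{xx}+40(u^3-6tu+6x)=0,\qquad
u_t+uu_x+\tfrac1{12}u_{xxx}=0 .
\end{equation}
At a branch point \eqref{DKser} three poles collide.

The series \eqref{DKser} is local information. It does not say whether there
are other singularities, nor whether a given solution has any branch point.
Dubrovin and Kapaev made a conjecture on each question. The first
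\cite[Conjecture 5.1, part 2]{DK} is that \eqref{DKser} is the only movable
singularity of \eqref{DKeq}. The second \cite[Section 8]{DK} is that the poles
of the real, pole-free on $\R$, solution of \eqref{P12} never merge, so that
the corresponding $a(t)$ is unbranched. We answer both questions, for
\eqref{DKeq} and for its analogues of every even order.

\subsection{Quasi-Painlev\'e property}
An ODE has the \emph{quasi-Painlev\'e property} if every movable singularity
reached along a path of finite length is algebraic. It was established for
classes of second order equations and systems by Smith \cite{Sm}, Shimomura
\cite{Sh07,Sh08}, Filipuk and Halburd \cite{FH} and Kecker \cite{Ke}. Smith
showed by an example that a path of infinite length may lead to a
non-algebraic singularity; whether this happens for the classes in
\cite{FH,Ke} is left open there. Global many-valuedness is discussed in
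\cite{Sh08,Ha}.

\subsection{Isomonodromic deformations and singularity reduction}
At a pole of a Painlev\'e function the associated linear equation has a finite
limit; for the first Painlev\'e equation it is a cubic oscillator
\cite{FIKN,Ma}. Equation \eqref{DKeq} comes from such a reduction in a system
with two times. The closest later work is that of Iwaki, Kato and Sakurai
\cite{IKS}. They rederive \eqref{DKeq} in Schr\"odinger form and find a second
fourth order isomonodromy equation with movable branch points. They ascribe
the quasi-Painlev\'e property to \eqref{DKeq} on the ground that it has
Puiseux series solutions. We know of no earlier proof that these series exhaust
the singularities on paths of finite length, and of no example of higher order.
Oscillators of degree $2g+1$ with $g$ apparent singularities are treated in
\cite{DM}; ours have a single one.

\subsection{Plan of the paper and the main results}
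Fix $g\ge2$. Let $\cP\cong\C^{2g}$ be the space of polynomials
\[
V(\lambda)=\lambda^{2g+1}+v_2\lambda^{2g-1}+v_3\lambda^{2g-2}+\dots+v_{2g+1}.
\]
From now on a dot denotes $d/dt$, a prime denotes $\partial/\partial\lambda$,
and $[\,\cdot\,]_+$ is the polynomial part in $\lambda$. On
$M=\{(q,p,V)\in\C^2\times\cP: p^2=V(q)\}$ consider the system
\begin{equation}\label{main}
\dot q=2p,\qquad \dot p=V'(q),\qquad
\dot V=F:=(\lambda-q)\,\frac{\partial}{\partial\lambda}
\Bigl[\frac{V(\lambda)}{(\lambda-q)^2}\Bigr]_+ .
\end{equation}
It preserves $M$, because $F$ vanishes at $\lambda=q$. It gives
$\dot v_2=2g-1$ and $\dot v_3=(2g-3)q$, and we normalize $v_2=(2g-1)t$. Thus
\eqref{main} is a polynomial system of order $2g$ for
$q,p,v_3,\dots,v_{2g}$. We call it \Pg. For $g=1$ the same formulas give the
first Painlev\'e equation. For $g=2$ they give \eqref{DKeq}, with $a$
proportional to $v_3$ and $t$ rescaled.

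\begin{prop}\label{iso}
Let $(q,p,V)\in M$ depend holomorphically on $t$, with $v_2=(2g-1)t$. The
Stokes multipliers of
\begin{equation}\label{lin}
\Psi'=\cA\Psi,\qquad
\cA=\begin{pmatrix}-p&W(\lambda)\\ \lambda-q&p\end{pmatrix},\qquad
W(\lambda)=\frac{V(\lambda)-V(q)}{\lambda-q},
\end{equation}
are independent of $t$ if and only if \eqref{main} holds.
\end{prop}

\begin{thm}\label{finite}
Let a solution of \Pg\ be continued analytically along a path of finite
length, up to but not including its end point $b$. Then either the solution is
holomorphic at $b$, or it is given near $b$ by convergent series in
$\zeta=(-(2g-1)(t-b))^{1/(2g-1)}$, with
\[
q=\zeta^{-2}\bigl(1+O(\zeta^4)\bigr),\qquad
v_3=v_3(b)-\zeta^{2g-3}\bigl(1+O(\zeta^4)\bigr).
\]
Along a path of length $\ell$ one has $|v_3|\le C(1+\ell)^{3/2}$, where $C$
depends only on $g$ and the initial data.
\end{thm}

\begin{thm}\label{global}
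Every solution of \Pg\ is infinitely many-valued and has infinitely many
branch points. In particular, no solution is single-valued or algebraic.
\end{thm}

\begin{thm}\label{infinite}
There is a non-empty open set of initial data for \Pg\ whose solutions have
the following property. For every $t_*\in\C$ there is a path of infinite length
tending to $t_*$, along which the solution continues analytically, and which
leads to a non-algebraic singularity. For $g=2$, $a(t)\to\infty$ along this
path. The branch points of each of these solutions are dense in the $t$-plane.
\end{thm}

So the first conjecture is true for paths of finite length and false without
this restriction. The second is false when $t$ ranges over $\C$:

\begin{cor}\label{poles}
Every solution of \eqref{P12} has poles, and every irreducible component of
its polar set in $\C^2$ contains infinitely many points of triple collision.
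A pole followed along a path of finite length in the $t$-plane stays bounded.
\end{cor}

We do not decide whether the special solution has a collision at a
\emph{real} value of $t$.

Section 2 proves Proposition \ref{iso}. Section 3 constructs coordinates in
which the equation is regular at the branch points. Theorems \ref{finite},
\ref{global} and \ref{infinite} are proved in Sections 4, 5 and 6, and
Corollary \ref{poles} in Section 7. Section 8 lists open problems.

\section{Linear system and the isomonodromy property of \Pg}

\subsection{Proof of Proposition \ref{iso}}
Note that $-\det\cA=V$. With $\sigma_1,\sigma_3$ the Pauli matrices, the
canonical solutions of \eqref{lin} have, in their sectors, the asymptotics
\[
\Psi_k=\lambda^{\frac{2g-1}{4}\sigma_3}\tfrac1{\sqrt2}(\sigma_3+\sigma_1)
\bigl(I+O(\lambda^{-1/2})\bigr)e^{\theta\sigma_3},
\]
where $\theta$ is the sum of the positive powers of $\lambda^{1/2}$ in
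$\int\!\sqrt V\,d\lambda$. By the standard argument \cite{JMU,FIKN}, the Stokes
multipliers are constant if and only if
\begin{equation}\label{zc}
\dot\cA=\cC'+[\cC,\cA]
\end{equation}
for some traceless matrix $\cC$ polynomial in $\lambda$. Indeed, if they are
constant, then $\cC=\dot\Psi_k\Psi_k^{-1}$ is independent of $k$, entire, and
of polynomial growth. Conversely, \eqref{zc} gives
$\dot\Psi_k-\cC\Psi_k=\Psi_kK_k$ with $K_k$ traceless and independent of
$\lambda$. The asymptotics make $K_k$ diagonal, and the symmetry
$\lambda^{1/2}\mapsto-\lambda^{1/2}$ of the formal solution makes it scalar.
Hence $K_k=0$.

Write $\cC=\left(\begin{smallmatrix}c&f\\e&-c\end{smallmatrix}\right)$. Then
\eqref{zc} implies
\begin{gather*}
-\dot q=e'-2pe-2(\lambda-q)c,\qquad -\dot p=c'+(\lambda-q)f-We,\\
\dot V=\tr(\cA\cC')=-2pc'+We'+(\lambda-q)f',
\end{gather*}
and these three equations are equivalent to \eqref{zc}. If $e\equiv0$, the
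first two give $c=f=0$, which contradicts $\dot v_2\ne0$. So let $e$ have
leading term $e_0\lambda^d$. Then $\deg c<d$, the leading term of $f$ is
$e_0\lambda^{2g-1+d}$, and that of $\dot V$ is
$(2g-1+2d)e_0\lambda^{2g-1+d}$. Since $\dot V=(2g-1)\lambda^{2g-1}+\dots$, we
get $e=1$ and $c=0$. The three equations now say that $\dot q=2p$, that
$\dot p=W(q)=V'(q)$ and $f=[V/(\lambda-q)^2]_+$, and that
$\dot V=(\lambda-q)f'$. This is \eqref{main}. \qed

\subsection{The case $g=2$}
Put $y=v_3$, so that $q=\dot y$ and $v_2=3t$. Differentiating
$\ddot q=2V'(q)$ and using $F'(q)=V'''(q)/6$, we obtain
\[
y^{(4)}=(40\dot y^3+36t\dot y+4y)\,\ddot y+20\dot y^2+6t .
\]
The variables $(v_3,q,p,v_4)$ and the $3$-jet of $y$ determine each other, so
this equation is equivalent to \eqref{main}. The substitution
$t\mapsto-10\nu^{-2}t$, $y=30\nu^{-3}a$ with $\nu^7=900$ turns it into
\eqref{DKeq}.

\section{Puiseux series and the singularity reduction at the branch points}

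\subsection{Scaling}
For $\rho>0$ the \emph{$\rho$-rescaling} replaces $q$, $p$, $V(\lambda)$ by
$q/\rho$, $p/\rho^{g+1/2}$, $V(\rho\lambda)/\rho^{2g+1}$. It takes \eqref{main}
to
\begin{equation}\label{scaled}
\frac{dq}{d\tau}=2p,\qquad \frac{dp}{d\tau}=V'(q),\qquad
\frac{dV}{d\tau}=\hbar F,
\end{equation}
where $\tau=\rho^{g-1/2}t$ and $\hbar=\rho^{-g-3/2}$. We consider
\eqref{scaled} for all complex $\hbar$; the value $\hbar=1$ is \eqref{main}.
Writing $V_m$ and $F_j$ for the coefficients of $\lambda^m$ and $\lambda^j$,
and expanding $[\lambda^m/(\lambda-q)^2]_+=\sum_{k=0}^{m-2}(k+1)q^k\lambda^{m-2-k}$,
we find
\begin{equation}\label{Fj}
F_j=\sum_{m\ge j+2}(2j+2-m)V_m\,q^{m-2-j}.
\end{equation}

\subsection{Regular coordinates near $q=\infty$}
For $q\ne0$ define $U\in\cP$ by
\begin{equation}\label{U}
U(\lambda)=V(\lambda)+\hbar p\sum_{j=0}^{g-1}\lambda^jq^{-j-1}.
\end{equation}
This definition commutes with rescaling. The polynomials $U$ and $V$ have the
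same coefficients $v_2$, $v_3$, and $p^2=V(q)$ becomes
$p^2+g\hbar p/q=U(q)$. Put $q=s^{-2}$ and $p=\sigma s^{-2g-1}$. Then
\[
\sigma^2+g\hbar\sigma s^{2g+3}=s^{4g+2}U(s^{-2})=1+v_2s^4+\dots
\]
We take the root $\sigma=1+O(s^4)$, which is holomorphic in $(s,U,\hbar)$ near
$s=0$. The two values of $p$ over a given $(q,U)$ correspond to $\pm s$. So
$(s,U)$ are coordinates on $M$ where $|q|$ is large relative to $U$.

\begin{thm}\label{chart}
In these coordinates \eqref{scaled} takes the form
\begin{equation}\label{reg}
\frac{d\tau}{ds}=-\frac{s^{2g-2}}{\sigma},\qquad
\frac{dU}{ds}=\hbar\,G(s,U,\hbar),
\end{equation}
with $G$ holomorphic near $s=0$. For $\hbar=1$, the solution with an arbitrary
initial value $U|_{s=0}=U^\flat\in\cP$ satisfies
\begin{gather}
U_j=U_j^\flat-s^{2j+1-2g}\bigl(1+O(s^4)\bigr),\qquad g\le j\le 2g-1,
\label{Uj}\\
\res_{s=0}\,p\,dq=2g. \label{resb}
\end{gather}
\end{thm}

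\begin{proof}
The first equation is $d\tau=dq/2p$. For the second we need
$dU_j/d\tau=\hbar\,O(s^{2-2g})$.

If $j\ge g$, then \eqref{Fj} involves only coefficients with $V_m=U_m$, and
\[
\frac{dU_j}{d\tau}=\hbar F_j=\hbar(2j+1-2g)\,q^{2g-1-j}\bigl(1+O(q^{-2})\bigr).
\]
This gives the required bound, and also \eqref{Uj}. If $j<g$, then by
$p^2=V(q)$,
\[
\frac{d}{d\tau}\bigl(pq^{-j-1}\bigr)=V'(q)q^{-j-1}-(2j+2)V(q)q^{-j-2}
=-\sum_{m\ge0}(2j+2-m)V_mq^{m-2-j}.
\]
Adding \eqref{Fj} we get
\[
\frac{dU_j}{d\tau}=-\hbar\sum_{m=0}^{j+1}(2j+2-m)V_mq^{m-2-j}.
\]
Here $V_m=U_m-\hbar pq^{-m-1}$ for $m<g$, and $V_g=U_g$. Each term is therefore
$O(s^2)$ or a multiple of $pq^{-j-3}=O(s^{5-2g})$. This proves \eqref{reg}.

Now let $\hbar=1$. By \eqref{Uj}, and since $U_j-U_j^\flat=O(s)$ for $j<g$,
we have $U(q)=U^\flat(q)-gs^{1-2g}+O(s^{3-2g})$. Also
$gp/q=gs^{1-2g}(1+O(s^4))$. Hence
\[
p^2=U^\flat(q)-2gs^{1-2g}+O(s^{3-2g}),\qquad
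p=\sqrt{U^\flat(s^{-2})}-gs^2+O(s^4).
\]
The square root is odd in $s$ and $dq=-2s^{-3}ds$. So only the term $-gs^2$
contributes to the residue, which equals $2g$.
\end{proof}

The case $j=2g-1$ of \eqref{Uj} reads $(2g-1)(t-b)=-s^{2g-1}(1+O(s^4))$. With
the case $j=2g-2$ it gives the convergent series in Theorem \ref{finite}. They
depend on the $2g$ coefficients of $U^\flat$, one of which is $(2g-1)b$.

\begin{rem}
If $(\lambda-q)^{1/2}\psi$ is the second component of a solution of
\eqref{lin}, then
\[
\psi''=\Bigl(V-\frac p{\lambda-q}+\frac3{4(\lambda-q)^2}\Bigr)\psi .
\]
As $s\to0$ the potential tends to $U^\flat(\lambda)$, locally uniformly. This
explains \eqref{U} and extends the quintic oscillator of \cite{DK} to degree
$2g+1$. That the Schr\"odinger form is the right gauge for such limits was
stressed in \cite{IKS}.
\end{rem}

\subsection{The Riemann surface of a solution}
Take $\hbar=1$ and glue to $M$ a neighborhood of $D=\{s=0\}\cong\cP$ in the
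$(s,U)$-space. This is in the spirit of Okamoto's spaces of initial values
\cite{Ok}; see also \cite{KF}. The resulting manifold $\overline M=M\cup D$ is
Hausdorff, since $q\to\infty$ at $D$. Equations \eqref{main} and \eqref{reg}
define a non-singular holomorphic foliation of $\overline M$ by curves
transversal to $D$. The functions $t$ and $v_3$ are holomorphic on
$\overline M$.

A leaf $X$ is the Riemann surface of a solution. The points of $X\setminus D$
are the germs of the solution, and there $t\colon X\to\C$ is locally
biholomorphic. The points of $X\cap D$ are its \emph{branch points}; there $t$
has local degree $2g-1$ and $q$ has a double pole. By the \emph{length} of a
path in $X$ we mean the length of its projection to the $t$-plane.

\section{Continuation along paths of finite length}

\subsection{An a priori estimate}
Let $\|V\|=\max_k|v_k|$. Fix $L$ so large that $\sigma$, $1/\sigma$ and $G$ are
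holomorphic and bounded on a neighborhood of
$\{|s|\le L^{-1/2},\ \|U\|\le4,\ |\hbar|\le1\}$. For small $\hbar$, a solution
of \eqref{reg} with $\|U\|\le2$ at one point exists on the whole disc
$|s|\le L^{-1/2}$. On this disc $U$ varies by $O(\hbar)$ and $\tau$ by $O(1)$.

For large $\rho$ let $K_\rho\subset\overline M$ be the set of points whose
$\rho$-rescaling satisfies one of the conditions
\begin{equation}\label{K}
\text{(i)}\quad |q|\le L,\ \ \|V\|\le1;\qquad\qquad
\text{(ii)}\quad L\le|q|\le\infty,\ \ \|U\|\le1 .
\end{equation}
The set $K_\rho$ is compact, and $|v_3|\le\rho^3$ on it. Each point of
$\overline M$ lies in $K_\rho$ for all large $\rho$. A point of type (ii) is
joined in its leaf to a branch point by a path of length $O(\rho^{1/2-g})$.

\begin{lem}\label{double}
There are $c,\rho_0>0$, depending only on $g$, such that for $\rho\ge\rho_0$ a
path in a leaf that starts in $K_\rho$ and has length at most $c\rho^2$ stays
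in $K_{2\rho}$.
\end{lem}

\begin{proof}
Apply the $\rho$-rescaling. The path then has $\tau$-length at most $c/\hbar$.
Cut it into \emph{inner} arcs, on which $|q|\le2L$, and \emph{outer} arcs, on
which $|q|\ge L$. We start with an inner arc in case (i) and with an outer arc
in case (ii). An inner arc ends when $|q|$ reaches $2L$, and an outer arc ends
when $|q|$ falls to $L$. Let $N=\|V\|$ on inner arcs and $N=\|U\|$ on outer
arcs. Initially $N\le1$.

As long as $N\le2$, the following hold with a constant $C$ depending only on
$g$.
\begin{itemize}
\item On an inner arc $|dq/d\tau|\le C$ and $\|dV/d\tau\|\le C\hbar$.
\item An outer arc lies on a single solution of \eqref{reg} over the disc
$|s|\le L^{-1/2}$. So $U$ changes on it by at most $C\hbar$, whatever its
length.
\item Where $L\le|q|\le2L$ we have $\|U-V\|\le C\hbar$.
\end{itemize}
An inner arc between two outer arcs runs from $|q|=L$ to $|q|=2L$, so its
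$\tau$-length is at least $L/C$. Hence there are $O(1+c/\hbar)$ arcs, and
$N\le1+O(\hbar+c)$. For small $c$ and large $\rho_0$ this is below $3/2$. The
jumps of $N$ are $O(\hbar)$, so $N$ never reaches $2$.

Thus each point of the path has either $|q|\le2L$ and $\|V\|\le3$, or
$|q|\ge2L$ and $\|U\|\le2$. A further $2$-rescaling divides $q$ by $2$ and all
coefficients by at least $4$. So the point lies in $K_{2\rho}$.
\end{proof}

In particular $K_\rho\subset K_{2\rho}$. Iterating the lemma, we see that a
path of length $\ell$ starting in $K_\rho$, $\rho\ge\rho_0$, stays in some
$K_{\rho'}$ with
\begin{equation}\label{growth}
(\rho')^2\le C(\rho^2+\ell).
\end{equation}

\subsection{Proof of Theorem \ref{finite}}
The bound on $v_3$ follows from \eqref{growth}. It remains to show that a path
$\gamma\colon[0,1)\to X$ of finite length converges in $X$. Its projection
converges to a point $b$. By \eqref{growth}, $\gamma$ has a limit point
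$x\in\overline M$, and $t(x)=b$.

Choose a flow box $\{|z|\le r\}\times B$ centered at $x$, in which the leaves
are the discs $\{|z|\le r\}\times\{w\}$. Since $t$ is not constant on leaves,
we can arrange that $x$ is the only point of the central disc where $t=b$, and
that $|t-b|\ge\varepsilon>0$ on $\{|z|=r\}\times B$. Eventually
$|t-b|<\varepsilon$ on $\gamma$. After that, once $\gamma$ is in the box, it
cannot leave the disc on which it lies. As $x$ is a limit point, this is the
central disc, and $\gamma\to x$ in $X$. If $x\in M$, the solution is
holomorphic at $b$. If $x\in D$, Theorem \ref{chart} applies. \qed

\medskip
We have shown that every leaf is complete in the metric $|dt|$. Consequently
every segment in the $t$-plane has a lift with any prescribed initial point.
Also, by the Hopf--Rinow theorem for locally compact length spaces
\cite[\S2.5]{BBI}, closed bounded subsets of $X$ are compact.

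\section{Global branching of solutions}

We prove Theorem \ref{global}. A solution with finitely many sheets or branch
points turns out to be algebraic, and an algebraic solution contradicts the
residue theorem for $p\,dq$.

\subsection{Reduction to algebraic solutions}
Suppose first that a leaf $X$ has finitely many branch points, and let $B$ be
their projection. Since segments lift, $t$ is a covering over $\C\setminus B$.
Lifting radii shows that each component over a small punctured disc about
$b\in B$ is a punctured neighborhood of a point of $X$. So all but finitely many
of these components have degree $1$, and the others have degree $2g-1$. The
monodromy group is therefore generated by finitely many permutations of finite
support. It is transitive, so the fibres of the covering are finite.

It thus suffices to get a contradiction from the assumption that some fibre
$t^{-1}(t_0)\subset X$ is finite. Each $x\in X$ is joined to this fibre by a
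lifted segment of length $|t(x)-t_0|$. Hence $t\colon X\to\C$ is proper, and by
\eqref{growth}
\begin{equation}\label{sqrt}
x\in K_\rho\quad\text{for some}\quad \rho_0\le\rho\le C(1+|t(x)|)^{1/2}.
\end{equation}
So $X$ is a finite branched covering of $\C$, on which $v_3$ is holomorphic and
of polynomial growth. Then $v_3$ and $q=\dot v_3/(2g-3)$ are algebraic
functions of $t$. The branch points are poles of $q$, so they are finite in
number. Therefore $X$ is a compact Riemann surface $\widehat X$ with finitely
many points over $t=\infty$ removed.

Points of type (ii) in \eqref{K} lie at a bounded distance from a branch point.
So for large $|t|$ the point $x$ in \eqref{sqrt} is of type (i), that is,
\[
q=O(t^{1/2}),\qquad v_k=O(t^{k/2}).
\]
In particular $q$, $p$ and all $v_k$ are meromorphic on $\widehat X$.

\subsection{The residues at infinity}
At a point of $\widehat X$ over $t=\infty$ we have convergent Puiseux series,
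which may be differentiated termwise:
\[
q=t^{1/2}(c+o(1)),\qquad
V(t^{1/2}\xi)=t^{g+1/2}\bigl(V^0(\xi)+o(1)\bigr),\qquad V^0\in\cP .
\]
Then $p=\dot q/2=O(t^{-1/2})$ and $\dot p=O(t^{-3/2})$. The relations
$V(q)=p^2$ and $V'(q)=\dot p$ give $V^0=(\xi-c)^2W^0$, with $W^0$ monic of
degree $2g-1$. The leading order of $\dot V=F$ is
\[
(2g+1)V^0-\xi\,\partial_\xi V^0=2(\xi-c)\,\partial_\xi W^0,
\]
which simplifies to
\[
(\xi^2-c\xi+2)\,\partial_\xi W^0=\bigl((2g-1)\xi-(2g+1)c\bigr)W^0 .
\]
Comparing orders of vanishing, we see that every root of $W^0$ is one of the
roots $\alpha,\beta$ of $\xi^2-c\xi+2$. So
$W^0=(\xi-\alpha)^m(\xi-\beta)^n$ with $m+n=2g-1$. The roots of $V^0$ add up to
zero and $c=\alpha+\beta$, whence $(m+2)\alpha+(n+2)\beta=0$. Together with
$\alpha\beta=2$ this gives
\[
c^2=-\frac{2(n-m)^2}{(m+2)(n+2)}<0 .
\]
The inequality is strict because $m+n$ is odd.

Now $p\,dq=\frac12\dot q^2dt=\bigl(\frac18c^2+o(1)\bigr)dt/t$. If $t$ has a
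pole of order $e$ at our point, the residue of $p\,dq$ there is
$-ec^2/8>0$. The only other poles of $p\,dq$ on $\widehat X$ are the branch
points, where the residue is $2g>0$ by \eqref{resb}. So the sum of the residues
is positive, which is impossible. Theorem \ref{global} is proved. \qed

\section{Continuation along paths of infinite length}

For $\hbar=0$ the leaves of \eqref{scaled} are the curves
$\Gamma_U\colon p^2=U(q)$. For small $\hbar$, going round a cycle of $\Gamma_U$
leads from one branch point to another and changes $U$ slightly. This kind of
averaging goes back to Boutroux \cite{Bo}; see also \cite{JK}. We shall combine
such steps so that $U$ grows while $t$ converges.

\subsection{Variation of the periods}
For a closed contour $\gamma$ on the affine curve $\Gamma_U$ that avoids the
roots of $U$, put
\[
\Phi_\gamma(U)=\oint_\gamma F\,\frac{dq}{2p},
\]
where $F$ is formed with $U$ in place of $V$. This is a polynomial in $\lambda$
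of degree at most $2g-1$. Keeping the projection of $\gamma$ fixed, we regard
$\Phi_\gamma$ as a holomorphic vector field near $U$. Its first two components
are
\begin{equation}\label{dv}
dv_2(\Phi_\gamma)=(2g-1)\oint_\gamma\frac{dq}{2p},\qquad
dv_3(\Phi_\gamma)=(2g-3)\oint_\gamma\frac{q\,dq}{2p}.
\end{equation}

\begin{lem}\label{per}
The flow of $\Phi_\gamma$ keeps simple roots simple. If $U$ has simple roots
and $Z_\delta=\oint_\delta p\,dq$, then
$dZ_\delta(\Phi_\gamma)=\pm2\pi i\,(\delta\circ\gamma)$, where
$\delta\circ\gamma$ is the intersection number and the sign is universal.
\end{lem}

\begin{proof}
We have
\[
F=\frac{U'(\lambda)}{\lambda-q}-\frac{2U(\lambda)}{(\lambda-q)^2}
+\frac{2U(q)}{(\lambda-q)^2}+\frac{U'(q)}{\lambda-q}.
\]
The last two terms, multiplied by $dq/2p$, form the exact differential
$d_q\bigl(p/(\lambda-q)\bigr)$. Hence, off the projection of $\gamma$,
\[
\Phi_\gamma=JU'+2J'U,\qquad J(\lambda)=\oint_\gamma\frac{dq}{2p\,(\lambda-q)} .
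\]
So in the flow time $z$ the simple roots obey $d\lambda/dz=-J(\lambda)$. The
function $J$ is holomorphic near the roots, so they cannot collide.

With $\mu^2=U(\lambda)$ we get
$dZ_\delta(\Phi_\gamma)=\oint_\delta\Phi_\gamma\,d\lambda/2\mu
=\oint_\delta(\mu J)'d\lambda$. This is minus the sum of the jumps of $\mu J$
along $\delta$. The jump of $J$ across the projection of $\gamma$ is
$\pm\pi i/p$, and $\mu=p$ or $\mu=-p$ at each crossing. The result is
$\pm\pi i(\delta\circ\gamma-\delta\circ\iota\gamma)$, where $\iota$ is the
hyperelliptic involution. Finally, $\iota\gamma=-\gamma$ in homology.
\end{proof}

It follows that the periods $Z=(Z_1,\dots,Z_{2g})$ over a homology basis are
local coordinates on $\cP$ near a polynomial with simple roots. For a suitably
oriented dual basis $\gamma_k$ we have
$\Phi_{\gamma_k}=2\pi i\,\partial/\partial Z_k$.

\subsection{A smooth Boutroux curve with $v_2=0$}

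\begin{lem}\label{bou}
There is $U^0\in\cP$ with simple roots, with $v_2=0$, and with all periods of
$p\,dq$ purely imaginary.
\end{lem}

\begin{proof}
Everything above commutes with translations of $\lambda$. In this proof we
therefore allow all monic polynomials, and $v_2$ means the coefficient after
the roots are centered at $0$.

\emph{Step 1: a singular curve.} Let
\[
U_*=\lambda^{2g-2}R(\lambda),\qquad
R=(\lambda-r_1)(\lambda-r_2)(\lambda-r_3),\qquad
(r_1,r_2,r_3)=(1,\alpha,\bar\alpha).
\]
We choose $\alpha=x+iy$, $x\le0<y$, so that
\begin{itemize}
\item[(a)] $v_2=0$;
\item[(b)] $\int_0^{r_j}\sqrt{U_*}\,d\lambda\in i\R$ for $j=1,2,3$;
\item[(c)] the integrals $\omega_j=\int_{r_j}^{\infty}d\lambda/\sqrt{U_*}$,
$j=1,2$, taken along rays, are linearly independent over $\R$.
\end{itemize}
Condition (a) reads $2y^2=1+2x^2-(1+2x)^2/(2g+1)$. The right side is positive,
so this defines $\alpha$ continuously for $x\le0$. Let $\varphi=\arg\alpha$ and
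$\chi=\arg(\alpha-1)$, so that $\pi/2\le\varphi<\chi<\pi$. At $x=0$ we have
$\varphi=\pi/2$, and for large $-x$ we have $\varphi>3\pi/4$.

Since $R<0$ on $[0,1)$ and $R>0$ on $(1,\infty)$, condition (b) holds for $j=1$
and $\omega_1$ is real and non-zero. With principal branches,
\begin{align*}
\int_0^\alpha\!\sqrt{U_*}\,d\lambda&=\pm i|\alpha|\alpha^gI_1,&
I_1&=\int_0^1h^{g-1}\sqrt{1-h}\,\sqrt{1-h\alpha}\,\sqrt{1-he^{2i\varphi}}\,dh,\\
\omega_2&=\pm\alpha^{1/2-g}I_2,&
I_2&=\int_1^\infty\frac{h^{1-g}\,dh}
{\sqrt{h-1}\,\sqrt{h-1/\alpha}\,\sqrt{h-e^{-2i\varphi}}}.
\end{align*}
The arguments of $1-h\alpha$ and $1-he^{2i\varphi}$ in $I_1$ lie in
$(\chi-\pi,0)$ and $[0,\varphi-\frac\pi2]$. Those of $h-1/\alpha$ and
$h-e^{-2i\varphi}$ in $I_2$ lie in $(0,\chi-\varphi)$ and
$[\frac\pi2-\varphi,0]$. So each integrand stays in a convex sector,
$I_1I_2\ne0$, and
\begin{equation}\label{args}
\chi-\pi<2\arg I_1<\varphi-\tfrac\pi2,\qquad
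\varphi-\chi<2\arg I_2<\varphi-\tfrac\pi2 .
\end{equation}
The continuous function $\Theta=g\varphi+\arg I_1$ is less than $g\pi/2$ at
$x=0$. For large $-x$,
\[
\Theta>(g+\tfrac12)\varphi-\tfrac\pi2>\tfrac{g\pi}2+\tfrac{(2g-1)\pi}8 .
\]
For $g\ge2$ the interval $[\frac{g\pi}2,\frac{g\pi}2+\frac{(2g-1)\pi}8]$
contains a multiple of $\pi$. So we can fix $\alpha$ with
$\Theta\in\pi\mathbb Z$. This gives (b) for $j=2$, and by conjugation for
$j=3$. Moreover, modulo $\pi$,
\[
\arg\omega_2\equiv\tfrac\varphi2+\arg I_1+\arg I_2
\in\bigl(\varphi-\tfrac\pi2,\ \tfrac{3\varphi}2-\tfrac\pi2\bigr)\subset(0,\pi)
\]
by \eqref{args}. This gives (c).

\emph{Step 2: a local model.} Consider centered monic polynomials $N(z)$ of
degree $m\ge2$ with simple roots. The $m-1$ periods of $\sqrt N\,dz$ are local
coordinates on this space, because the forms $z^kdz/\sqrt N$, $0\le k\le m-2$,
are a basis of the de Rham cohomology of the affine curve $w^2=N$. We claim
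that for some $N$ all the periods lie on one real line through $0$. A rotation
of $z$ then makes this line arbitrary.

For $m=2$ there is only one period. To pass from $m$ to $m+1$, consider
$\varepsilon^mN(z/\varepsilon)(z-r)$ with $r\ne0$ and $\varepsilon>0$. Take the
$m-1$ periods around the small roots, divided by $\varepsilon^{(m+2)/2}$, and
the period around a path from a small root to $r$. As $\varepsilon\to0$ they
converge, locally uniformly in $(N,r)$, to $\sqrt{-r}$ times the periods of $N$
and to a non-zero multiple of $r^{(m+3)/2}$. The limit map is locally
biholomorphic. By the induction hypothesis it takes a real value for suitable
$(N,r)$. For small $\varepsilon$ the same value is attained, which proves the
claim.

\emph{Step 3: smoothing.} Let $m=2g-2$ and
$U=\varepsilon^mN(\lambda/\varepsilon)R(\lambda)$. A homology basis of
$\Gamma_U$ consists of $2g-3$ \emph{inner} cycles around the small roots and
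three cycles $\delta_j$, where $\delta_j$ surrounds a path from a small root to
$r_j$ that follows $[0,r_j]$. The inner periods are
$\varepsilon^g\oint\sqrt{N(z)R(\varepsilon z)}\,dz$. By Step 2 and the implicit
function theorem, they can be made imaginary for all small $\varepsilon$, with
$N$ convergent as $\varepsilon\to0$. Then $U\to U_*$, and
$\operatorname{Re}Z_{\delta_j}\to0$ by (b).

Let $\gamma_j$ be a simple closed curve that encloses the segments $[0,r_k]$,
$k\ne j$, and crosses $[0,r_j]$ once. It encloses $2g$ roots, so it lifts to a
closed contour, and $\Phi_{\gamma_j}$ is holomorphic in a full neighborhood of
$U_*$. By Lemma \ref{per}, its flow for time $z$ keeps the roots simple, adds
$\pm2\pi iz$ to $Z_{\delta_j}$, and fixes the other basic periods. Applying the
three flows for small complex times, we obtain polynomials arbitrarily close to
$U_*$ with simple roots and with all periods imaginary.

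The flows of $\Phi_{\gamma_1}$ and $\Phi_{\gamma_2}$ for \emph{real} times
$z_1,z_2$ preserve these two properties. By \eqref{dv},
$dv_2(\Phi_{\gamma_j})=\pm(2g-1)\omega_j$ at $U_*$. So, by (a) and (c), the map
$(z_1,z_2)\mapsto v_2$ from $\R^2$ to $\C$, started at $U_*$, has a
non-degenerate zero at the origin. The zero persists when the starting
polynomial is close to $U_*$. This gives $U^0$.
\end{proof}

\subsection{Proof of Theorem \ref{infinite}}
Let $Z^0=iY^0$, $Y^0\in\R^{2g}$, be the period vector of $U^0$, and let
$\gamma_k$ be the dual basis of cycles. The $\rho$-rescaling divides periods by
$n=\rho^{g+3/2}=1/\hbar$. So $Z^0\ne0$, and the local inverse of the period map
extends by scaling to a cone about the ray $\R_+Z^0$. We label the points of
$D\cong\cP$ in this cone by $Z$. The value of $t$ at the branch point $Z$ is a
holomorphic function $b(Z)$, homogeneous of degree
\[
\kappa=\frac4{2g+3}<1,\qquad\text{and}\qquad b(Z^0)=0 .
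\]

\emph{Elementary moves.} On the compact curve $\Gamma_{U^0}$ take a loop that
goes from $s=0$ along a path to $\gamma_k$, traverses $\pm\gamma_k$, and
returns along the same path. Following the leaves of \eqref{scaled},
\eqref{reg} along this loop gives a holonomy map of $\{s=0\}$. It is
holomorphic in $(U,\hbar)$ near $(U^0,0)$ and is the identity at $\hbar=0$.
Since $dV/dq=\hbar F/2p$, and the two passages along the connecting path cancel
to first order, this map is
\[
U\mapsto U\pm\hbar\,\Phi_{\gamma_k}(U)+O(\hbar^2).
\]
Along the lifted loop $\tau$ varies by $O(1)$ and $v_3$ by $O(\hbar)$. In the
original variables this means the following. If $n$ is large and $Z/n$ is close
to $Z^0$, then the leaf through the branch point $Z$ contains a path to a
branch point
\begin{equation}\label{move}
Z\pm2\pi i\,\mathbf e_k+O(1/n),
\end{equation}
where $\mathbf e_k$ is the $k$th unit vector. Along this path $t$ varies by
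$O(\rho^{1/2-g})=O(n^{\kappa-1})$.

\emph{The target.} The periods of the holomorphic differential $dq/2p$ span
$\C$ over $\R$. By \eqref{dv}, $db(Z^0)$ therefore maps $i\R^{2g}$ onto $\C$.
The implicit function theorem gives a smooth $\R^{2g}$-valued function
$\eta(P,w)$ of small $P\in\R^{2g}$ and $w\in\C$, such that $\eta(0,0)=0$ and
$b\bigl(P+i(Y^0+\eta(P,w))\bigr)=w$. Put
\[
Y(n,P,w)=n\bigl(Y^0+\eta(P/n,\,wn^{-\kappa})\bigr),
\qquad\text{so that}\qquad b\bigl(P+iY(n,P,w)\bigr)=w .
\]
We use the maximum norm on $\R^{2g}$. In the region $|P|\le\sqrt n$,
$|w|\le n^{\kappa/2}$, as $n\to\infty$, we have uniformly
\[
Y/n\to Y^0,\qquad \partial_nY=O(1),\qquad \partial_PY=O(1),\qquad
\partial_wY=O(n^{1-\kappa}).
\]

\emph{The path.} Fix a large integer $n_0$, and let $X$ be any leaf through a
branch point $P_{n_0}+iY_{n_0}$ with
\[
|P_{n_0}|<1,\qquad |Y_{n_0}-Y(n_0,P_{n_0},0)|<4 .
\]
These branch points form a non-empty open subset of $D$, so the leaves fill an
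open subset of $\overline M$. Given $t_*\in\C$, choose $w_n$, $n\ge n_0$, with
$w_{n_0}=0$, $|w_{n+1}-w_n|\le1/n$, and $w_n=t_*$ for large $n$. Then
$|w_n|\le\log n$. We construct branch points $P_n+iY_n$ of $X$ with
\begin{equation}\label{ind}
|P_n|\le\sqrt n,\qquad |Y_n-Y(n,P_n,w_n)|<4 .
\end{equation}
If \eqref{ind} holds for $n$, then $Y(n+1,P_n,w_{n+1})$ is at a bounded
distance from $Y_n$. A bounded number of moves \eqref{move} leads to a branch
point $P_{n+1}+iY_{n+1}$ with
\[
|P_{n+1}-P_n|\le C/n,\qquad |Y_{n+1}-Y(n+1,P_n,w_{n+1})|\le\pi+C/n .
\]
Here $C$ depends on none of $n$, $n_0$, $t_*$. In particular
$|P_{n+1}|\le1+C\log(n+1)$. So \eqref{ind} holds for $n+1$, provided $n_0$ was
chosen large enough.

Since $db=O(n^{\kappa-1})$ near $nZ^0$, \eqref{ind} gives
$b(P_n+iY_n)=w_n+O(n^{\kappa-1})\to t_*$. Thus the projections of the branch
points of $X$ are dense. Joining all the moves, we get a path in $X$ along which
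$t\to t_*$. It is not contained in a compact subset of $\overline M$, because
$(P_n+iY_n)/n\to Z^0\ne0$. Small detours around the branch points make it a
path of ordinary analytic continuation with the same two properties.

By \eqref{growth} this path has infinite length. If the singularity at its end
were algebraic, it could also be reached along a radius. It would then be a
point of $X$ by Section 4, and our path would converge to it. This is not so.

Finally let $g=2$. Let $E=\sum kv_k\,\partial/\partial v_k$ be the generator of
scaling. At $U^0$ we have $dZ(E)=\frac72Z^0\in i\R^4\setminus\{0\}$, so
$E=\Phi_\gamma$ for a non-zero real homology class $\gamma$. The forms $dq/p$
and $q\,dq/p$ span the holomorphic differentials, so the two periods in
\eqref{dv} cannot both vanish. Since $dv_2(E)=2v_2=0$, we get $v_3(U^0)\ne0$.
Hence $v_3=\rho^3(v_3(U^0)+o(1))\to\infty$ along the path. \qed

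\section{Pole dynamics for \Ptwo}

We use two known facts. Every solution $u(x,t)$ of \eqref{P12} is meromorphic
on $\C^2$ \cite{Sh00}. If $u\sim-(x-a(t))^{-2}$ along a curve $x=a(t)$, then
$a$ solves \eqref{DKeq} \cite[Section 2]{DK}.

\begin{proof}[Proof of Corollary \ref{poles}]
Let $S\subset\C^2$ be the polar set of $u$. In the first equation \eqref{P12},
$u^3$ is the only term of degree $3$ in $u$ and its derivatives. If $S$ were
empty, Clunie's lemma \cite{La} would make $u$ a polynomial in $x$ for each
$t$. Comparing degrees excludes this. The dominance of $u^3$ also excludes a
component $t=\mathrm{const}$ of $S$.

So near a generic point each component of $S$ is a graph $x=a(t)$. The leading
terms of the KdV equation give $u\sim-(x-a(t))^{-2}$, so $a$ solves
\eqref{DKeq}. Let $X$ be its Riemann surface. By the identity theorem, the
holomorphic map $(a,t)\colon X\to\C^2$ takes values in our component. The last
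assertion of the corollary now follows from Theorem \ref{finite}.

At a branch point of $X$ the function $a$ is a local coordinate and $t$ has
local degree $3$, so three poles collide. By Theorem \ref{global} there are
infinitely many branch points. They give distinct local branches of $S$,
because distinct points of $X\setminus D$ are distinct germs of $a$. Only
finitely many local branches pass through one point of $S$. So the component
contains infinitely many collision points.
\end{proof}

\begin{rem}
The existence of quintic oscillators with prescribed Stokes multipliers also
follows from the theory of Nevanlinna and Sibuya \cite{Si}. Theorem
\ref{global} locates infinitely many collisions on \emph{each} pole trajectory.
\end{rem}

\section{Problems and perspectives}

The conjecture of Dubrovin and Kapaev on the special solution remains open if
$t$ is restricted to the real axis. By Corollary \ref{poles} the collisions
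exist, so the question is whether any of them has real $t$.

Theorem \ref{infinite} concerns an open set of solutions, and we do not know
whether it holds for all of them. We also do not know when the polar set of a
solution of \eqref{P12} is irreducible.

The proof of Theorem \ref{finite} used only a regular chart at $q=\infty$ and
the slow variation of the spectral curve. It would be interesting to find such
charts for the second equation of \cite{IKS}, and for reduced linear systems
with several apparent singularities.

\end{document}
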